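\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb R}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\begin{document}

\title{A short proof that sub-Riemannian minimizing geodesics need not be smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Chitour, Jean, Monti, Rifford, Sacchelli, Sigalotti and Socionovo found polynomial sub-Riemannian structures on $\R^3$ with non-smooth minimizing geodesics. We give a new proof of their theorem, uniqueness included, based on one integration by parts and two applications of H\"older's inequality. The proof also yields an explicit interval of minimality.
\end{abstract}

\section{Introduction}

A sub-Riemannian structure $(\Delta,g)$ on a connected manifold $M$ is a bracket generating subbundle $\Delta\subset TM$ together with a smooth metric $g$ on $\Delta$. An absolutely continuous path $\gamma:[0,T]\to M$ is called horizontal when $\dot\gamma\in\Delta$ almost everywhere, and its length is then
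\[
\mbox{length}^g(\gamma):=\int_0^T|\dot\gamma(t)|_g\,dt .
\]
A horizontal path is minimizing if no horizontal path with the same endpoints is shorter. If it also has constant speed, it is a minimizing geodesic. We refer to \cite{abb20} for background.

Riemannian geodesics are smooth because they solve a smooth differential equation. Montgomery \cite{montgomery94} discovered that this argument breaks down in sub-Riemannian geometry, where a minimizer may be strictly singular, and Liu and Sussmann \cite{ls95} proved the local minimality of a large class of smooth singular curves in rank two. Some restrictions on the regularity of minimizers were found later. Corners were excluded by Hakavuori and Le Donne \cite{hl16}, following work of Leonardi and Monti \cite{lm08}, and Belotto da Silva, Figalli, Parusi\'nski and Rifford \cite{bfpr22} obtained $C^1$ regularity for analytic structures in dimension three. Smoothness itself was disproved by Chitour, Jean, Monti, Rifford, Sacchelli, Sigalotti and Socionovo \cite{cjmrsss25}. Since then, Rossi, Schiavoni Piazza and Socionovo \cite{rss26} have moved the singularity of that example to an interior point, and Cavallucci, Le Donne and Nicolussi Golo \cite{cln26} have constructed minimizing geodesics which are not $C^2$.

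This paper concerns the example of \cite{cjmrsss25}. Given an odd integer $m\geq5$, set $\bar m:=m/2$ and let $(\Delta,g)$ be the structure on $\R^3$ with orthonormal frame
\[
X^1=\partial_1,\qquad X^2=\partial_2+P(x)^2\,\partial_3,\qquad\mbox{where}\quad P(x)=x_1^2-x_2^m .
\]
It is bracket generating, since $(\mathrm{ad}\,X^1)^4X^2=24\,\partial_3$. The polynomial $P$ vanishes along the path
\[
\bar\gamma(t):=\left(t^{\bar m},t,0\right),\qquad t\geq0,
\]
which is therefore horizontal. The following statement is \cite[Theorem 1.1]{cjmrsss25}, except that the range of $\epsilon$ is now explicit and independent of $m$.

\begin{theorem}\label{MainTHM}
Let $m\geq5$ be odd and let $0<\epsilon\leq10^{-3}$. Then $\bar\gamma|_{[0,\epsilon]}$ is minimizing for $(\Delta,g)$ and, up to reparametrization, no other horizontal path from $\bar\gamma(0)$ to $\bar\gamma(\epsilon)$ is minimizing. Parametrized by arc length, it belongs to $C^{\bar m-1/2}$ and does not belong to $C^{\bar m+1/2}$.
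\end{theorem}

For $m=5$ this gives a minimizing geodesic which is $C^2$ and not $C^3$. For $m=3$ the curve is not minimizing, by a result of Socionovo \cite{socionovo25}.

The proof in \cite{cjmrsss25} determines the shape of a hypothetical optimal competitor. It combines the equation of normal extremals, an isoperimetric inequality, the Gauss--Bonnet formula and a series of surgeries in order to count and locate the loops of that curve. The same strategy is developed in \cite{rss26}. A more direct method, and the closest to ours, is that of \cite{cln26}, where it is carried out for a structure on $\R^4$ and indicated for the structure above with $m=4$. For each competitor one builds an approximate calibration, with a multiplier, a cutoff and a correction term adapted to the maximum of $|P|$ along the competitor. One then estimates its horizontal gradient, and treats separately the case where this maximum is zero.

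Our proof uses neither extremals nor calibrations, and it involves no cutoff. We run the competitor at a speed proportional to that of $\bar\gamma$ and subtract the two curves. Three elementary inequalities then show that the energy $E$ of the difference satisfies $E\leq\frac45E$, which gives minimality and uniqueness at once. Two of them adapt known ideas. The first turns a comparison of speeds into an $L^2$ bound, a device familiar from the study of smooth singular curves (see \cite[Chapter 12]{abb20}). The third is a form of the estimate of Liu and Sussmann \cite{ls95}, versions of which also appear in \cite[Lemma 3.5 (v)]{cjmrsss25} and \cite{cln26}. Our contribution is to link them through the second inequality, which deals with the cusp of $\{P=0\}$.

Section \ref{SECProof} states the three inequalities and deduces Theorem \ref{MainTHM}, and Section \ref{SECPROPMain} proves them. Appendix \ref{SECInterior}, which is not needed for Theorem \ref{MainTHM}, shows that the same argument gives the interior singularity of \cite{rss26}.

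\section{Proof of Theorem \ref{MainTHM}}\label{SECProof}

We fix $m$ and $\epsilon$ as in the statement, write $a_+:=\max\{a,0\}$, and set
\[
f(t):=(t_+)^{\bar m}\qquad\forall t\in\R .
\]
The function $f$ is of class $C^2$, nonnegative and convex. Since $\bar m\,10^{2-m}\leq\frac1{100}$, we have
\begin{equation}\label{EQf}
0\leq f'\leq\tfrac1{100}\quad\mbox{on }\left(-\infty,\tfrac1{100}\right].
\end{equation}
We regard $P$ as a function on $\R^2$ and denote by $D$ the closed disc of radius $\frac1{100}$ centered at the origin. Then
\begin{equation}\label{EQP}
P(x)\geq x_1^2-f(x_2)^2\quad\forall x\in\R^2,\qquad\mbox{and}\qquad P\mbox{ is $\tfrac16$-Lipschitz on }D.
\end{equation}
The first property holds because $m$ is odd, and the second because $|\nabla P|\leq2|x_1|+m|x_2|^{m-1}$.

\medskip
\noindent{\bf Step 1:} Choice of the parametrization.\\
The length of $\bar\gamma|_{[0,t]}$ is
\begin{equation}\label{EQsigma}
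\sigma(t):=\int_0^t\sqrt{1+f'(s)^2}\,ds=\int_0^t\sqrt{1+\bar m^2s^{m-2}}\,ds .
\end{equation}
Let $\gamma$ be any horizontal path from $\bar\gamma(0)$ to $\bar\gamma(\epsilon)$ of length $L\leq\sigma(\epsilon)$. We parametrize it by arc length and compose with the map $t\mapsto L\sigma(t)/\sigma(\epsilon)$, so that $\gamma$ is now defined on $[0,\epsilon]$. Let $\omega=(\omega_1,\omega_2)$ be its projection to the $(x_1,x_2)$-plane. Horizontality gives $\dot\gamma_3=P(\omega)^2\dot\omega_2$ and $|\dot\gamma|_g=|\dot\omega|$. Thus $\omega$ is a Lipschitz curve from $(0,0)$ to $(f(\epsilon),\epsilon)$ satisfying
\begin{equation}\label{EQspeed}
\dot\omega_1(t)^2+\dot\omega_2(t)^2\leq f'(t)^2+1\qquad\mbox{for almost every }t\in[0,\epsilon]
\end{equation}
and
\begin{equation}\label{EQconstraint}
\int_0^\epsilon p(t)^2\,\dot\omega_2(t)\,dt=0,\qquad\mbox{where}\quad p:=P\circ\omega .
\end{equation}
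By (\ref{EQf}) and (\ref{EQspeed}) we have $|\dot\omega|\leq2$, so $\omega$ stays in $D$.

\medskip
\noindent{\bf Step 2:} Three inequalities.\\
We compare the two curves at equal times by writing
\[
\omega_1(t)=f(t)+u(t),\qquad\omega_2(t)=t+v(t).
\]
The functions $u$ and $v$ are Lipschitz and vanish at both ends of $[0,\epsilon]$. Consider the finite, nonnegative quantities
\[
E:=\int_0^\epsilon\left(\dot u^2+\dot v^2\right)dt,\qquad
G:=\int_0^\epsilon f''\,u_+\,dt,\qquad
J:=\int_0^\epsilon p^2\,dt .
\]
The next result is proved in Section \ref{SECPROPMain}.

\begin{proposition}\label{PROPMain}
With the above notation:
\begin{itemize}
\item[(i)] $E\leq2G$, and $v(t)\leq G$ at every time $t$ such that $u(t)\geq0$.
\item[(ii)] $G\leq\frac25J^{1/3}$.
\item[(iii)] $J^{1/3}\leq E$.
\end{itemize}
\end{proposition}

\noindent{\bf Step 3:} Minimality and uniqueness.\\
Proposition \ref{PROPMain} gives
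\[
E\leq2G\leq\tfrac45J^{1/3}\leq\tfrac45E .
\]
Hence $E=0$ and $u=v=0$. A horizontal path is determined by its initial point and its projection, so $\gamma=\bar\gamma|_{[0,\epsilon]}$. We have shown that every horizontal path from $\bar\gamma(0)$ to $\bar\gamma(\epsilon)$ which is not longer than $\bar\gamma|_{[0,\epsilon]}$ is a reparametrization of it. This proves both minimality and uniqueness.

\medskip
\noindent{\bf Step 4:} Regularity.\\
As $m-2$ is a positive integer, (\ref{EQsigma}) shows that $\sigma$ is a $C^\infty$ diffeomorphism from $[0,\epsilon]$ onto $[0,\sigma(\epsilon)]$, endpoints included. So the arc length parametrization $\bar\gamma\circ\sigma^{-1}$ is of class $C^k$ if and only if $t\mapsto t^{\bar m}$ is of class $C^k$ on $[0,\epsilon]$. The derivative of $t^{\bar m}$ of integer order $\bar m-1/2$ is a nonzero multiple of $\sqrt t$, which is continuous and is not differentiable at $0$. Theorem \ref{MainTHM} follows. \qed

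\section{Proof of Proposition \ref{PROPMain}}\label{SECPROPMain}

\subsection{The bound on the speed: proof of (i)}

Substituting $\dot\omega=(f'+\dot u,1+\dot v)$ in (\ref{EQspeed}), we get
\[
\tfrac12\left(\dot u^2+\dot v^2\right)+\dot v+f'\dot u\leq0\qquad\mbox{almost everywhere.}
\]
We integrate over $[0,t]$, the last term by parts, and obtain
\[
\frac12\int_0^t\left(\dot u^2+\dot v^2\right)ds+v(t)+f'(t)u(t)\leq\int_0^tf''u\,ds\leq G .
\]
For $t=\epsilon$ this gives $E\leq2G$. If $u(t)\geq0$, the first and third terms on the left are nonnegative, so $v(t)\leq G$. \qed

\subsection{The estimate at the cusp: proof of (ii)}

We first show that
\begin{equation}\label{EQpointwise}
u_+(t)\leq G+\left(\frac{p(t)^2}{4f(t)}\right)^{1/3}\qquad\forall t\in(0,\epsilon].
\end{equation}
We may assume that $w:=u(t)-G$ is positive. Then $u(t)>0$, so $\omega_2(t)\leq t+G$ by (i), and therefore $f(\omega_2(t))\leq f(t)+G$ by (\ref{EQf}). Since $\omega_1(t)=f(t)+G+w$, it follows that
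\[
\omega_1(t)-f(\omega_2(t))\geq w\qquad\mbox{and}\qquad\omega_1(t)+f(\omega_2(t))\geq f(t)+w\geq2\sqrt{f(t)\,w}.
\]
Multiplying these inequalities and using (\ref{EQP}), we find $p(t)\geq2\sqrt{f(t)\,w^3}$, which gives (\ref{EQpointwise}).

We now multiply (\ref{EQpointwise}) by $f''(t)=\bar m(\bar m-1)t^{\bar m-2}$ and integrate. By H\"older's inequality,
\begin{align*}
G&\leq f'(\epsilon)\,G+\bar m(\bar m-1)\int_0^\epsilon\left(p(t)^2\right)^{1/3}\left(\tfrac12\,t^{\bar m-3}\right)^{2/3}dt\\
&\leq f'(\epsilon)\,G+\bar m(\bar m-1)\left(\frac{\epsilon^{\bar m-2}}{m-4}\right)^{2/3}J^{1/3}.
\end{align*}
The assumption $m\geq5$ is essential here, as it makes $t^{\bar m-3}$ integrable at $0$. Since $\epsilon\leq10^{-3}$, the coefficient of $J^{1/3}$ is at most $\frac14m(m-2)\,10^{4-m}\leq\frac38$. Moreover $f'(\epsilon)\leq\frac1{100}$, so $G\leq\frac{100}{99}\cdot\frac38\,J^{1/3}\leq\frac25J^{1/3}$. \qed

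\subsection{The Liu--Sussmann estimate: proof of (iii)}

The curve $\omega$ stays in $D$ and has speed at most $2$, so $|\dot p|\leq\frac13$ by (\ref{EQP}). As $p(0)=0$, we have
\[
|p(t)|^3=\left|\int_0^t3p^2\dot p\,ds\right|\leq J\qquad\forall t\in[0,\epsilon].
\]
Since $\dot\omega_2=1+\dot v$, the constraint (\ref{EQconstraint}) reads $J=-\int_0^\epsilon p^2\dot v\,dt$. The Cauchy--Schwarz inequality then yields
\[
J^2\leq E\int_0^\epsilon p^4\,dt\leq E\,J\max_{[0,\epsilon]}p^2\leq E\,J^{5/3}.
\]
This proves (iii) if $J>0$, and (iii) is trivial if $J=0$. \qed

\appendix

\section{The interior singularity}\label{SECInterior}

Following \cite{rss26}, we extend $\bar\gamma$ to a horizontal path on $\R$ by setting
\[
\bar\gamma(t):=\left(0,t,\frac{t^{2m+1}}{2m+1}\right)\qquad\forall t<0 .
\]
Its projection is $(f(t),t)$ for all $t\in\R$. Rossi, Schiavoni Piazza and Socionovo proved that this path is minimizing on some interval containing $0$ in its interior. Our argument gives their result in the following explicit form.

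\begin{theorem}\label{THMInterior}
Let $m\geq5$ be odd and let $0<\epsilon\leq10^{-3}$. Then $\bar\gamma|_{[-\epsilon,\epsilon]}$ is, up to reparametrization, the unique minimizing path between its endpoints.
\end{theorem}

\begin{proof}
Define $\Phi:\R^2\to\R^2$ and $R:\R^2\to\R$ by
\[
\Phi(x):=\left(x_1^2-f(x_2)^2,\ \sqrt2\,x_1f(-x_2)\right),\qquad R:=|\Phi| .
\]
On $D$, the quantities $|x_1|$, $f(\pm x_2)$ and $f'(\pm x_2)$ are at most $\frac1{100}$, so the four entries of the Jacobian matrix of $\Phi$ are at most $\frac1{50}$ in absolute value. Hence both properties in (\ref{EQP}) hold with $R$ in place of $P$. Furthermore, the identities $P(x)=x_1^2-f(x_2)^2+f(-x_2)^2$ and $f(x_2)f(-x_2)=0$ give
\begin{equation}\label{EQR}
P(x)^2=R(x)^2+f(-x_2)^4 .
\end{equation}

Let $\gamma$ be a horizontal path with the same endpoints as $\bar\gamma|_{[-\epsilon,\epsilon]}$ and no greater length. As in Step 1, we parametrize it on $[-\epsilon,\epsilon]$ so that its projection $\omega$ satisfies the inequality in (\ref{EQspeed}). Then $|\omega|\leq5\epsilon$, so $\omega$ stays in $D$. The form $P^2dx_2$ has the same integral along $\omega$ as along $t\mapsto(f(t),t)$, namely the increment of $x_3$. The same is true of the exact form $f(-x_2)^4dx_2$, and hence of $R^2dx_2$ by (\ref{EQR}). Since $R(f(t),t)=0$ for all $t$, the function $p:=R\circ\omega$ satisfies
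\[
p(-\epsilon)=0\qquad\mbox{and}\qquad\int_{-\epsilon}^\epsilon p^2\,\dot\omega_2\,dt=0 .
\]

Define $u,v,E,G,J$ as in Step 2, with this function $p$ and with integrals over $[-\epsilon,\epsilon]$. The proofs of assertions (i) and (iii) of Proposition \ref{PROPMain} apply with initial time $-\epsilon$ instead of $0$. The proof of (ii) is unchanged, because $f''=0$ on $[-\epsilon,0]$ and $\int_0^\epsilon p^2\,dt\leq J$. Step 3 then gives $\gamma=\bar\gamma|_{[-\epsilon,\epsilon]}$.
\end{proof}

As observed in \cite{rss26}, the reflection $x_1\mapsto-x_1$ is an isometry which fixes $\bar\gamma(t)$ exactly when $t\leq0$. Theorem \ref{THMInterior} therefore also recovers their example of branching minimizers.

\end{document}
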